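\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remk}{Remark}[section]
\DeclareMathOperator{\var}{var}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ep}{\mathbb E}
\newcommand{\uno}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the CLT for weak noise]{A short proof of the central limit theorem for critical dynamical systems with weak external noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the central limit theorem of D\'iaz-Espinosa and de la Llave for one dimensional maps with weak noise. It needs a weaker hypothesis on the noise level and also yields their Berry--Esseen estimate.

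We then reprove their theorems for maps at the accumulation of period doubling and for critical circle maps. A counting argument based on bounded distortion replaces the spectral theory of transfer operators. For circle maps, it removes the numerical condition that they needed in order to treat all times, and it applies to every irrational rotation number.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the limit theorems of D\'iaz-Espinosa and de la Llave \cite{DL} for the random recursion
\begin{equation}\label{system}
x_n=f(x_{n-1})+\sigma\xi_n,\qquad x_0=x .
\end{equation}
Here $f$ is a one dimensional map, the $\xi_n$ are independent and centered, and $\sigma>0$ is small. The main theorem of \cite{DL} says that the normalized displacement $x_n-f^n(x)$ is asymptotically Gaussian if the derivatives along the orbit of $x$ satisfy a Lyapunov condition. That paper also gives a rate of convergence. It verifies the condition on the critical orbit of maps at the accumulation of period doubling, and of critical circle maps with golden mean rotation number. We prove all of these limit theorems.

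The scaling of weak noise at the accumulation of period doubling was found heuristically in \cite{CNR,SWM}, and was studied with the thermodynamic formalism in \cite{VSK}. The proof of the general theorem in \cite{DL} uses a contraction on a space of orbits and covariance estimates for the truncated noise. The applications use transfer operators on spaces of analytic functions, the Kre\u{\i}n--Rutman theorem, convexity of spectral radii, and the exponential convergence of renormalization. The closest later work we know is \cite{DMA}. It treats circle maps with a break, following \cite{DL} for the probabilistic part and using a transfer operator for the Lyapunov condition.

We keep the plan of \cite{DL}: linearize, discard an event on which the noise is large, and check the Lyapunov condition. The simplification comes from two observations.

First, the linearization error is bounded by a standard induction of Gronwall type, and the discarded event can be chosen so that off it the error is \emph{uniformly} small. The limit law, the variance and the rate all follow from this one bound.

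Second, the Lyapunov condition only says that no single term dominates the sum $\sum_{t<N}|(f^t)'(f(0))|^{-2}$. There is no need to find the size of the sum. Shifting $t$ forward by a suitable return time decreases a term by at most a fixed factor, and this is enough to make each term negligible.

The second step has antecedents. Shifts by return times are used in \cite[\S2]{DMA}, with Denjoy's inequality, to produce intervals of comparable length. Lyubich and Milnor \cite[Lemma 5.9]{LM} estimate a sum of the same kind digit by digit, to show that it converges for the Fibonacci unimodal map. Bounds on derivatives at return times are known; our Lemma \ref{returns} is a variant of a computation of de Faria and Guarino \cite[\S2]{dFG}.

We use no lemma of \cite{DL}. The proofs rest on the classical limit theorems for independent sums, the Koebe principle, and the real bounds for critical circle maps. Each is stated where it is used.

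Section \ref{results} contains the statements. Section \ref{general} proves the general theorems, Section \ref{doubling} treats period doubling, and Section \ref{circle} treats circle maps. Section \ref{last} discusses the limits of the method.

\section{Statement of results}\label{results}

The assumptions are those of \cite{DL}.
\begin{itemize}
\item[A1.] $f:M\to M$ is $C^2$ with bounded second derivative, and $M$ is $\mathbb R$, $\mathbb T^1$ or $I=[-1,1]$.
\item[A2.] If $M=I$, then for some $a>0$ the map $f$ is $C^2$ on $[-1-a,1+a]$ and sends this interval into $I$.
\item[A3.] The $\xi_n$ are independent with mean zero, and there are constants $p>2$ and $c,C>0$ with $c\le\|\xi_n\|_2\le\|\xi_n\|_p\le C$ for all $n$.
\end{itemize}
On $\mathbb T^1$ we work with a lift. On $I$ we continue $f$ from $[-1-a,1+a]$ to a $C^2$ map of $\mathbb R$ with bounded second derivative; Remark \ref{interval} shows that this agrees with the convention of \cite{DL}. Thus \eqref{system} always takes place in $\mathbb R$, and we put $F=\sup_{\mathbb R}|f''|$.

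\subsection{General results for one dimensional maps}

\begin{defn}
Let $a_{i,j}=(f^{i-j})'(f^j(x))$ for $0\le j\le i$. The Lyapunov functions and the linearized noise are
\[
\Lambda_s=\sum_{j=1}^n|a_{n,j}|^s,\qquad
\widehat\Lambda=\max_{0\le i\le n}\sum_{j=0}^i|a_{i,j}|,\qquad
L_n=\sum_{j=1}^na_{n,j}\xi_j .
\]
With $X_n=\max_{1\le j\le n}|\xi_j|$, define
\[
\delta_s(x,n)=\frac{\Lambda_s}{\Lambda_2^{s/2}},\qquad
\eps(x,n,\sigma)=\frac{\sigma F\,\widehat\Lambda^3\,\|X_n\|_2^2}{\sqrt{\Lambda_2}},
\]
\[
w=\frac{x_n-f^n(x)}{\sigma\sqrt{\var L_n}},\qquad
B=\bigl\{\eps X_n^4\le\|X_n\|_2^4\bigr\}.
\]
\end{defn}

We omit the arguments $x,n,\sigma$ when they are clear. A subscript $k$ on $\eps$, $w$ or $B$ means that $n=n_k$ and $\sigma=\sigma_k$. Since $a_{n,n}=1$, the definitions give
\begin{equation}\label{basic}
\begin{gathered}
1\le\sqrt{\Lambda_2}\le\widehat\Lambda,\qquad
c^2\le\|X_n\|_2^2\le C^2n,\\
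c^2\Lambda_2\le\var L_n\le C^2\Lambda_2 .
\end{gathered}
\end{equation}

\begin{thm}\label{main}
Assume A1--A3. Let $x\in M$, and let the times $n_k$ and noise levels $\sigma_k>0$ satisfy
\begin{equation}\label{hyp}
\delta_p(x,n_k)\to0,\qquad \eps_k\to0 .
\end{equation}
Then $\Pb[B_k]\to1$, and each of $w_k$, $w_k\uno_{B_k}$ and
\[
\widetilde w_k=\frac{(x_{n_k}-f^{n_k}(x))\uno_{B_k}}
{\sqrt{\var[(x_{n_k}-f^{n_k}(x))\uno_{B_k}]}}
\]
converges in distribution to the standard Gaussian. If the $\xi_j$ are supported in a common compact set, then every $B_k$ may be replaced by the whole space $\Omega$.
\end{thm}

The first condition in \eqref{hyp} is the \emph{Lyapunov condition}. In place of the second, \cite[Theorem 2.1]{DL} assumes that
\[
\sigma_kF\,\widehat\Lambda^{r}\,\|X_{n_k}\|_p^2\big/\sqrt{\Lambda_2}\to0,
\]
either with $r=6$ (hypothesis H1) or with $r=3$ and $p\ge4$ (hypothesis H2). Each of these implies $\eps_k\to0$, so Theorem \ref{main} contains both cases.

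Let $\Phi$ be the standard Gaussian distribution function.

\begin{thm}\label{BE}
Assume A1--A3 and let $s=\min(p,3)$. There is a constant $A$, depending only on $c$, $C$ and $p$, such that for all $x,n,\sigma$,
\begin{equation}\label{rate}
\sup_{z\in\mathbb R}\bigl|\Pb[W\le z]-\Phi(z)\bigr|\le A\,(\delta_s+\sqrt\eps\,)
\qquad\text{for } W=w \text{ and } W=w\uno_B .
\end{equation}
\end{thm}

The hypothesis of \cite[Theorem 2.2]{DL} is $\sigma F\widehat\Lambda^3\|X_n\|_s^2/\sqrt{\var L_n}\le\delta_s^2$. It implies $\eps\le C\delta_s^2$, so \eqref{rate} gives the bound $O(\delta_s)$ of that theorem.

\subsection{Results for systems at the accumulation of period doubling}

Let $g$ be the period doubling fixed point with a critical point of even order $d$. Its universality class $\mathcal W_s(g)$ is recalled in Section \ref{class}.

\begin{thm}\label{feig}
Let $f\in\mathcal W_s(g)$, assume A3, and let $x=f^l(0)$ with $l\ge0$.
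\begin{itemize}
\item[F1.] For every $p>2$, $\delta_p(x,n)\to0$ as $n\to\infty$.
\item[F2.] There is $\gamma>0$, independent of $l$, such that the conclusions of Theorem \ref{main} hold whenever $n_k\to\infty$ and $\sigma_kn_k^{\gamma+1}\to0$.
\item[F3.] There are $\alpha,\theta>0$, independent of $l$, such that for $\sigma\le n^{-\theta}$ the left side of \eqref{rate} is at most $C_x\,n^{-\alpha}$.
\end{itemize}
The exponent $\gamma$ depends only on $d$, and $\alpha,\theta$ depend only on $d$ and $p$.
\end{thm}

This is \cite[Theorem 2.3]{DL}.

\subsection{Results for critical circle maps}

A \emph{critical circle map} is an orientation preserving $C^3$ homeomorphism of $\mathbb T^1$ whose only critical point is $0$. Near $0$ it is required to have the form $f(0)+\phi(z)^d$, where $d\ge3$ is odd and $\phi$ is a $C^3$ local diffeomorphism fixing $0$.

\begin{thm}\label{circ}
Let $f$ be a critical circle map with irrational rotation number, assume A3, and let $x=f^l(0)$ with $l\ge0$. Then F1 holds. If the rotation number has bounded partial quotients, F2 and F3 also hold.
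\end{thm}

Theorems 2.4 and 2.5 of \cite{DL} give these conclusions for analytic maps with golden mean rotation number. The first is restricted to times with sparse Fibonacci expansions. The second covers all times, but assumes a numerical inequality for the renormalization fixed point, and the authors asked whether such an assumption can be avoided. Theorem \ref{circ} shows that it can.

\section{Proof of Theorem \ref{main} and Theorem \ref{BE}}\label{general}

\subsection{Linear approximation}

We recall two classical facts about independent centered variables $Y_1,\dots,Y_n$ whose variances add up to $1$. By Lyapunov's theorem, the sums $\sum Y_j$ in a sequence of such families converge in distribution to the standard Gaussian if $\sum\Ep|Y_j|^p\to0$ for some $p>2$ \cite[Theorem 27.3]{Bi}. By the Berry--Esseen inequality, for $2<s\le3$,
\[
\sup_z\Bigl|\Pb\Bigl[\sum Y_j\le z\Bigr]-\Phi(z)\Bigr|\le A_0\sum\Ep|Y_j|^s
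\]
with an absolute constant $A_0$ \cite[Chapter V]{Pe}.

We apply them to $Y_j=a_{n,j}\xi_j/\sqrt{\var L_n}$, whose sum is
\[
Z=L_n\big/\sqrt{\var L_n}.
\]
By A3 and \eqref{basic}, $\sum\Ep|Y_j|^s\le(C/c)^s\delta_s$ for $2<s\le p$.

\subsection{Nonlinear theory}

\begin{lem}\label{cutoff}
We have $\Pb[B^c]\le\sqrt\eps$. If $\eps\le(c/2)^{4/3}$, then
\[
|w-Z|\le2\sqrt\eps/c\qquad\text{everywhere on }B .
\]
\end{lem}

\begin{proof}
If $\eps=0$, then $f$ is affine, $w=Z$ and $B=\Omega$. Let $\eps>0$. The first assertion is Chebyshev's inequality.

Put $H=\widehat\Lambda$ and $u=\sigma X_n$. On $B$ we have $X_n\le\eps^{-1/4}\|X_n\|_2$, so by \eqref{basic}
\begin{equation}\label{small}
2FH^2u\le2\eps^{3/4}\frac{\sqrt{\Lambda_2}}{H\|X_n\|_2}\le\frac{2\eps^{3/4}}{c}\le1 .
\end{equation}
Let $e_i=x_i-f^i(x)$. Taylor's formula gives $e_i=f'(f^{i-1}(x))e_{i-1}+\sigma\xi_i+r_i$ with $|r_i|\le Fe_{i-1}^2/2$. Since $e_0=0$,
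\begin{equation}\label{sum}
e_i=\sum_{j=1}^ia_{i,j}(\sigma\xi_j+r_j).
\end{equation}
Let $i\le n$ and suppose that $|e_j|\le2Hu$ for all $j<i$. Then $|r_j|\le2FH^2u^2\le u$ for $j\le i$, and \eqref{sum} gives $|e_i|\le2Hu$. By induction, these bounds hold up to time $n$. Hence $|e_n-\sigma L_n|\le2FH^3u^2$, and
\[
|w-Z|\le\frac{2\sigma FH^3X_n^2}{c\sqrt{\Lambda_2}}
=\frac{2\eps X_n^2}{c\,\|X_n\|_2^2}\le\frac{2\sqrt\eps}{c}.\qedhere
\]
\end{proof}

\subsection{Proof of the central limit theorem (Theorem \ref{main})}

Let $Z_k$ be $Z$ at time $n_k$. By Lyapunov's theorem, $Z_k$ converges in distribution to a standard Gaussian $G$. By Lemma \ref{cutoff}, $\Pb[B_k]\to1$, and both $w_k-Z_k$ and $w_k\uno_{B_k}-Z_k$ tend to $0$ in probability. So $w_k$ and $w_k\uno_{B_k}$ converge in distribution to $G$.

Since $\widetilde w_k=w_k\uno_{B_k}/\sqrt{\var[w_k\uno_{B_k}]}$, it remains to show that this variance tends to $1$. As $\Ep Z_k^2=1$, for every $R>0$ we have
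\[
\Ep[Z_k^2\uno_{B_k^c}]\le R\,\Pb[B_k^c]+1-\Ep\min(Z_k^2,R).
\]
The right side tends to $1-\Ep\min(G^2,R)$, which is arbitrarily small for large $R$. Therefore, by Lemma \ref{cutoff},
\[
\|w_k\uno_{B_k}-Z_k\|_2\le2\sqrt{\eps_k}/c+\|Z_k\uno_{B_k^c}\|_2\to0,
\]
and $\var[w_k\uno_{B_k}]\to1$.

If $|\xi_j|\le b$ for all $j$, then $B_k=\Omega$ as soon as $\eps_kb^4\le c^4$. The finitely many earlier $B_k$ do not affect the limits. \qed

\subsection{Proof of the Berry--Esseen estimate (Theorem \ref{BE})}

By enlarging $A$ we may assume that $\eps\le(c/2)^{4/3}$. With $h=2\sqrt\eps/c$, Lemma \ref{cutoff} gives, for either choice of $W$,
\[
\Pb[Z\le z-h]-\sqrt\eps\le\Pb[W\le z]\le\Pb[Z\le z+h]+\sqrt\eps .
\]
Apply the Berry--Esseen inequality to $Z$ and use $|\Phi(z\pm h)-\Phi(z)|\le h$. \qed

\begin{remk}\label{interval}
For $M=I$, the paper \cite{DL} takes the supremum of $|f''|$ over $I$ only. It also conditions on $E=\{\sigma X_n\le a\}$, an event on which our continuation of $f$ is never used. Neither difference matters.

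If $f$ is affine on $I$, then A2 forces $|f'|<1$ there. So $\Lambda_2$ is bounded while $\Lambda_p\ge1$, and the Lyapunov condition fails. Otherwise the two suprema differ by a constant factor, and \eqref{small} shows that $B\subset E$ for small $\eps$. Conditioning on $E$ then changes probabilities by at most $\sqrt\eps$. It multiplies the moments of $w\uno_B$ by $1/\Pb[E]$, which tends to $1$.
\end{remk}

\section{Central limit theorem for maps at the accumulation of period doubling}\label{doubling}

The first two subsections will also be used for circle maps. In them, $M$ is $I$ or $\mathbb T^1$, and $f$ satisfies A1 and A2 and has a single critical point $0$, which is not periodic. We write
\[
y_i=f^i(0),\qquad D_t=|(f^t)'(y_1)|>0 ,
\]
so that $D_{t+q}/D_t=|(f^q)'(y_{t+1})|$. We are also given integers $1=q_0\le q_1\le\cdots$ with $q_{m+1}\ge q_m+q_{m-1}$, which will be the closest return times of $0$.

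\subsection{Lyapunov condition for all times}

\begin{prop}\label{count}
Suppose that there are $K\ge1$ and $m_0\ge1$ such that, for every $m\ge m_0$:
\begin{itemize}
\item[R1.] for each $i\ge1$ there is $q\in\{q_{m-1},q_m\}$ with $|(f^q)'(y_i)|\le K$;
\item[R2.] $D_{t-q_m}\le KD_t$ whenever $q_m\le t<q_{m+1}$.
\end{itemize}
Then F1 holds at every point $x=y_l$, $l\ge0$. If also $q_{m+1}\le\beta q_m$ for all $m$ and some $\beta\ge2$, then F2 and F3 hold, with $s=\min(p,3)$ and
\[
\gamma=3+3\beta^2\log K,\qquad
\alpha=\frac{(s-2)\log(1+K^{-2})}{4\log\beta},\qquad
\theta=\gamma+1+2\alpha .
\]
\end{prop}

\begin{proof}
\emph{Step 1: a long block of the sequence $D_t^{-2}$ outweighs its first term.} Put
\[
V(N)=\inf_{u\ge0}\ \sum_{t=u}^{u+N-1}(D_u/D_t)^2\ \ge1 .
\]
Given $u\ge0$ and $m\ge m_0$, R1 provides $q\in\{q_{m-1},q_m\}$ with $D_{u+q}\le KD_u$. The two blocks of length $q_{m-1}$ starting at $u$ and at $u+q$ are disjoint, and both lie in the block of length $q_{m+1}$ starting at $u$. Hence
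\[
V(q_{m+1})\ge(1+K^{-2})\,V(q_{m-1}).
\]
By induction, $V(q_m)\ge(1+K^{-2})^{(m-m_0)/2}$.

\emph{Step 2: every term is negligible.} For large $N$, let $m\ge m_0$ be the largest index with $2q_m\le N$. Put
\[
S=\sum_{t=0}^{N-1}D_t^{-2},\qquad \eta=K^2(1+K^{-2})^{(m_0-m)/2}.
\]
Fix $t<N$. If $t<q_m$, take $u=t$. Otherwise take $u=t-q_r$, where $r\ge m$ is defined by $q_r\le t<q_{r+1}$. In both cases $u+q_m\le N$, and $D_u\le KD_t$ by R2. So $S\ge V(q_m)D_u^{-2}$, and Step 1 gives
\begin{equation}\label{negligible}
D_t^{-2}\le\eta S\qquad(0\le t<N).
\end{equation}

Now let $x=y_l$ and $N=n+l$. The chain rule gives $|a_{n,j}|=D_{N-1}/D_{l+j-1}$. So, up to a common factor, the numbers $a_{n,j}^2$ with $1\le j\le n$ are the terms of $S$ with $t\ge l$. As $n\to\infty$ we have $\eta\to0$, and once $l\eta\le1/2$ these terms make up at least half of $S$, by \eqref{negligible}. Then $\max_{1\le j\le n}a_{n,j}^2\le2\eta\Lambda_2$, and for every $p>2$
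\begin{equation}\label{delta}
\delta_p(x,n)\le(2\eta)^{(p-2)/2}.
\end{equation}
This proves F1.

\emph{Step 3: powers of $n$.} Suppose that $q_{m+1}\le\beta q_m$ for all $m$. In Step 2 we have $n<2q_{m+1}\le2\beta^{m+1}$, so \eqref{delta} gives $\delta_s=O(n^{-\alpha})$.

To bound $\widehat\Lambda$, consider $(f^N)'(y_i)$ with $i\ge1$ and $q_m\le N<q_{m+1}$. If $m\ge m_0$, R1 lets us split off the first $q$ iterates, for some $q$ with $N/\beta^2\le q\le N$, at the cost of a factor at most $K$. We repeat this until fewer than $q_{m_0}$ iterates remain, which takes at most $1+\beta^2\log N$ steps. Thus
\[
|(f^N)'(y_i)|=O(N^{\beta^2\log K})
\]
uniformly in $i\ge1$. For $i=0$ the derivative vanishes. It follows that $\widehat\Lambda=O(n^{\gamma/3})$, and by \eqref{basic} that $\eps=O(\sigma n^{\gamma+1})$. Theorem \ref{main} now gives F2, and Theorem \ref{BE} gives F3.
\end{proof}

\subsection{Derivatives at return times}

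We write $a\asymp b$ if $b/K'\le a\le K'b$ for all large $m$, with $K'$ independent of $m$ and of the points and times involved. The \emph{distortion} of a map $h$ on an interval is the supremum there of $|h'(u)/h'(v)|$.

\begin{lem}\label{returns}
Suppose that $|f'(z)|/|z|^{d-1}\to\kappa>0$ as $z\to0$. Let $J_m\ni0$ be intervals with $|J_m|\to0$ such that:
\begin{itemize}
\item[G1.] $|(f^t)'(f(z))|\asymp D_t$ for $z\in J_m$ and $0\le t<q_m$;
\item[G2.] some interval $J_m'\subset J_m$ with an endpoint at $0$ satisfies $|J_m'|\asymp|f^{q_m}(J_m')|\asymp|J_m|$.
\end{itemize}
If $z$ and $z'=f^{q_m}(z)$ both lie in $J_m$, then
\[
|(f^{q_m})'(f^i(z))|\asymp\bigl(|z'|/|J_m|\bigr)^{d-1}\le1
\qquad(1\le i\le q_m).
\]
The implied constant depends only on $d$ and on the constants in G1 and G2.
\end{lem}

\begin{proof}
Let $q=q_m$. Computing $(f^{q+i-1})'(f(z))$ in two ways gives
\[
(f^q)'(f^i(z))\cdot(f^{i-1})'(f(z))
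=(f^{q-1})'(f(z))\cdot f'(z')\cdot(f^{i-1})'(f(z')).
\]
By G1, the two derivatives of $f^{i-1}$ are comparable, and so
\[
|(f^q)'(f^i(z))|\asymp\kappa D_{q-1}|z'|^{d-1}.
\]
By G2, G1 and the mean value theorem,
\[
|J_m|\asymp|f^q(J_m')|\asymp D_{q-1}|f(J_m')|\asymp\kappa D_{q-1}|J_m|^d .
\]
Eliminating $\kappa D_{q-1}$ proves the lemma.
\end{proof}

\subsection{The period doubling operator}\label{class}

As in \cite[\S4.1]{DL}, consider even analytic maps $f:I\to I$ with $f(0)=1$, with $zf'(z)<0$ and negative Schwarzian derivative for $z\ne0$, and with a critical point of order $d$ at $0$. Put $\lambda_f=f(1)$ and $b_f=f(\lambda_f)$. Such a map is \emph{renormalizable} if $0<|\lambda_f|<b_f$ and $0<f(b_f)<|\lambda_f|$. In that case $-1<\lambda_f<0$, A2 holds, and one sets $Tf(z)=f^2(\lambda_fz)/\lambda_f$.

For $f\in\mathcal W_s(g)$, all the maps $T^mf$ are renormalizable and they converge to $g$. Of this convergence we use only that
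\[
\lambda_m:=\lambda_{T^mf}\to\lambda_g\in(-1,0).
\]

We need the following form of the Koebe principle \cite[\S IV.1]{dMvS}. Let $h$ be a diffeomorphism of an open interval $U$ with negative Schwarzian derivative, and let $U'\subset U$ be an interval. If both components of $h(U)\setminus h(U')$ have length at least $\tau|h(U')|$, then the distortion of $h$ on $U'$ is at most $(1+1/\tau)^2$. Recall also that negativity of the Schwarzian derivative is preserved by composition.

\subsection{Proof of Theorem \ref{feig}}

Let $q_m=2^m$, $\Gamma_m=y_{q_m}$ and $J_m=[-|\Gamma_m|,|\Gamma_m|]$. Then $T^mf(z)=f^{q_m}(\Gamma_mz)/\Gamma_m$ and $\Gamma_{m+1}=\lambda_m\Gamma_m$. Since $T^mf$ is renormalizable,
\[
f^{q_m}(J_m)\subset J_m,\qquad f^{q_m}(J_{m+1})\cap J_{m+1}=\emptyset .
\]
Consequently $f^r(J_{j+1})$ misses $J_{j+1}$ whenever $r$ is an odd multiple of $2^j$. Fix a large $m$ and put $q=q_m$. For $0<r<q$, it follows that $0\notin f^r(J_m)$, and that $y_r$ is not in the interior of $J_{m-1}$. (For $r=q/2$, the point $y_r$ is an endpoint of $J_{m-1}$.)

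\emph{Proof of G1.} Let $2\le r<q$ and $h=f^{q-r}$. Then $h$ has no critical point on $f^r(J_m)$. Let $U$ be the interior of the maximal interval of monotonicity of $h$ in $I$ that contains $f^r(J_m)$. Each endpoint of $U$ is either $\pm1=\pm y_1$ or is sent to $0$ by fewer than $q-r$ iterates. So the endpoints of $h(U)$ are among $y_1,\dots,y_{q-1}$.

Since $h(f^r(J_m))\subset J_m$, the interval $h(U)$ contains the interior of $J_{m-1}$. The Koebe principle applies with $\tau=(|\lambda_{m-1}|^{-1}-1)/2$. Hence $f^{q-r}$ has bounded distortion on $f^r(J_m)$.

This is trivially true for $r=q$. It also holds for $r=1$, because $f(J_m)$ shrinks to the point $1$, so that the distortion of $f$ on it tends to $1$. Writing $f^{q-1}=f^{q-1-t}\circ f^t$, we conclude that $f^t$ has bounded distortion on $f(J_m)$ for $0\le t<q$. As $y_1\in f(J_m)$, this is G1, with a constant that depends only on $\lambda_g$.

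\emph{Proof of G2.} Let $J_m'$ be the interval between $0$ and $\Gamma_m$. Its image under $f^q$ lies in $J_m$ and contains $\Gamma_m$ and $\Gamma_{m+1}$, which have opposite signs. So both $J_m'$ and its image have length between $|J_m|/2$ and $|J_m|$.

\emph{Proof of R1 and R2.} Every $y_i$ with $i\ge1$ equals $f^r(z)$ for some $1\le r\le q$ and some $z=y_{jq}$ with $j\ge0$. Both $z$ and $f^q(z)$ lie in $J_m$, so Lemma \ref{returns} gives R1. For $q\le t<2q$, the same lemma with $z=0$ and $z'=\Gamma_m$ gives
\[
D_t/D_{t-q}=|(f^q)'(y_{t-q+1})|\asymp1,
\]
which is R2. The constant $K$ depends only on $d$ and $\lambda_g$. Proposition \ref{count}, with $\beta=2$, completes the proof. \qed

\section{Central limit theorem for critical circle maps}\label{circle}

\subsection{Combinatorics and real bounds}

Let $f$ be a critical circle map with irrational rotation number, and let $q_m$ be the denominators of the convergents of that number. Then $q_{m+1}\ge q_m+q_{m-1}$, and $q_{m+1}/q_m$ is bounded if the partial quotients are. Let $I_m$ be the arc with endpoints $0$ and $y_{q_m}$ that contains $y_{q_{m+2}}$, and put $J_m=I_{m-1}\cup I_m$.

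Orbits of $f$ are ordered like those of the rotation, which gives the following standard facts \cite[\S\S2--3]{dFdM}. For large $m$,
\begin{equation}\label{comb}
J_m\subset J_{m-1},\qquad
I_m\subset f^{q_m}(I_{m-1})\subset J_m,\qquad
f^{q_{m-1}}(I_m)\subset I_{m-1}.
\end{equation}
Moreover, the circle is covered by the arcs
\begin{equation}\label{cover}
f^i(I_{m-1}),\ \ 1\le i\le q_m,\qquad\text{and}\qquad f^i(I_m),\ \ 1\le i\le q_{m-1},
\end{equation}
which are the images under $f$ of the atoms of the dynamical partition.

The only metric input is the real bounds of Herman and \'Swi\c{a}tek, in the form given in \cite[Theorem 3.1(a),(b),(e)]{dFdM}.

\begin{thm}[Real bounds]\label{real}
We have $|I_m|\to0$, and there is $C_0$ such that for all large $m$:
\begin{itemize}
\item[(i)] $C_0^{-1}\le|I_m|/|I_{m-1}|\le C_0$;
\item[(ii)] the distortion of $f^t$ on $f(I_{m-1})$ is at most $C_0$ for $0\le t<q_m$.
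\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{circ}}

Both $f(I_{m-1})$ and $f(I_m)$ contain $y_1$. So part (ii) of Theorem \ref{real}, at levels $m$ and $m+1$, gives G1. Part (i) and \eqref{comb} give G2 with $J_m'=I_{m-1}$. Thus Lemma \ref{returns} applies.

\emph{Proof of R1.} Write the given point as $f^i(z)$ according to \eqref{cover}. If $z\in I_{m-1}$ and $1\le i\le q_m$, then $z$ and $f^{q_m}(z)$ lie in $J_m$, and the lemma bounds $(f^{q_m})'(f^i(z))$. If $z\in I_m$ and $1\le i\le q_{m-1}$, then $z$ and $f^{q_{m-1}}(z)$ lie in $J_{m-1}$, and the lemma at level $m-1$ bounds $(f^{q_{m-1}})'(f^i(z))$.

\emph{Proof of R2.} The lemma with $z=0$ and $i=1$ gives $D_{q_m}\asymp(|I_m|/|J_m|)^{d-1}\asymp1$. Let $q_m\le t<q_{m+1}$. Since $y_{q_m}\in J_{m+1}$, G1 at level $m+1$ gives
\[
D_t=D_{q_m}\,\bigl|(f^{t-q_m})'(f(y_{q_m}))\bigr|\asymp D_{t-q_m}.
\]
Proposition \ref{count} completes the proof. \qed

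\begin{remk}
The real bounds are eventually universal \cite[\S3]{dFdM}: for $m$ large enough, $C_0$ can be chosen to depend only on $d$. Hence the exponents in Theorem \ref{circ} depend only on $d$, $p$ and the bound on the partial quotients.
\end{remk}

\section{Possible extensions and limits of the method}\label{last}

\begin{itemize}
\item[1.] The spectral method of \cite{DL} gives information beyond the limit theorems: it identifies the growth rate of $\Lambda_s$ at the return times. Our argument does not, and the values of $\gamma,\alpha,\theta$ in Proposition \ref{count} are not meant to be sharp. Any better estimate of $\widehat\Lambda$ and $\Lambda_s$ can be inserted directly into Theorems \ref{main} and \ref{BE}.

\item[2.] Statement F1 does not extend to every initial point of the circle. If $f^{n-1}(x)=0$, then $\Lambda_2=1$ at time $n$. The backward orbit of $0$ is dense, by Yoccoz's theorem \cite{Yo}. By continuity and Baire's theorem, a generic $x$ therefore has $\liminf_n\Lambda_2=1$, and so $\limsup_n\delta_p(x,n)=1$. We have not determined whether F1 holds for almost every $x$ with respect to the invariant measure.
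\end{itemize}

\end{document}
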